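\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Decaying solutions of Schr\"odinger equations]
{An elementary construction of exponentially decaying solutions to
Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a corrected form of the theorem of Dawson,
McGahagan and Ponce on exponentially decaying solutions of the
one-dimensional Schr\"odinger equation with variable coefficients.
Their hypotheses always give a weakly continuous solution. It is unique
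and strongly continuous whenever the ordinary Cauchy problem has
uniqueness. Explicit examples show that, with no added assumption, both
of these conclusions are false.
\end{abstract}

\maketitle

\section{Introduction}

The weight $e^{\beta x}$, $\beta>0$, turns the Airy equation into a
dissipative one. T.~Kato \cite{Ka} used this fact to prove smoothing and
persistence of decay for the Korteweg--de Vries equation. For the
Schr\"odinger equation the weight damps only half of the frequencies. If
$\p_tu=i\p_x^2u$ and $v=e^{\beta x}u$, then formally
$|\hat v(\xi,t)|=e^{2\beta\xi t}|\hat v(\xi,0)|$. One should therefore
prescribe $P_-v$ at the initial time and $P_+v$ at the final time, where
$P_\pm$ is the Fourier projection onto $\pm\xi>0$. This splitting
underlies the weighted estimate used for unique continuation by Kenig,
Ponce and Vega \cite{KPV}. For smoothing caused by decay when the
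coefficients are variable, see \cite{CKS,Do}.

Dawson, McGahagan and Ponce \cite{DMP} used the splitting to construct
solutions of
\begin{equation}\label{eq}
\p_tu=i\big(\p_x(a(x,t)\p_xu)+W(x,t)u\big).
\end{equation}
Fix a nondecreasing $\varphi=\varphi_\beta\in C^4(\rr)$ equal to $1$ for
$x\le0$ and to $e^{\beta x}$ for $x\ge10\beta$. The boundary conditions
are
\begin{equation}\label{bc}
P_-(\varphi u(0))=f\in P_-L^2(\rr),\qquad
P_+(\varphi u(T))=g\in P_+L^2(\rr).
\end{equation}
Theorem 1.1 of \cite{DMP} (we refer to the arXiv version) assumes that
\begin{equation}\label{dmp}
0\le a\in C^2(\rr\times\rr^+),\qquad
a,\ \langle x\rangle a_x,\ \langle x\rangle a_{xx},\ W
\in L^1(\rr^+:L^\infty(\rr)),
\end{equation}
with $W$ complex valued. It asserts that for some $T>0$ the problem
\eqref{eq}--\eqref{bc} has a unique solution with
$u,e^{\beta x}u\in C([0,T]:L^2)$. It also asserts that $u$ is smooth for
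$0<t<T$ if $a$, $W$ and all their derivatives are bounded,
$a\ge\lambda>0$, and $\beta\lambda$ is large compared with
$\langle x\rangle a_x$ and $\langle x\rangle a_{xx}$.

The first assertion is false as stated. Proposition \ref{P} gives
coefficients satisfying \eqref{dmp} for which uniqueness fails for every
$T>0$, and others for which strongly continuous solutions fail to exist
for every $T>0$. The energy inequalities of \cite{DMP} are valid for
regular functions, but they are applied to solutions that are merely in
$L^2$. This step can be justified if the ordinary Cauchy problem, with no
weight and no potential, has uniqueness. Write $C_w$ for the weakly
continuous maps $[0,T]\to L^2(\rr)$, and $S=\p_t-i\p_xa\p_x$. The
condition is
\begin{equation}\tag{U}\label{U}
\text{if $u\in C_w$, $Su=0$, and $u(0)=0$ or $u(T)=0$, then $u=0$.}
\end{equation}

We prove the following, with
$\|b\|_{2,\infty}=\sum_{j=0}^2\|\p_x^jb\|_\infty$.

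\begin{theorem}\label{T}
There is $\epsilon_0=\epsilon_0(\varphi_\beta)>0$ with the following
property. Let $0\le a\in C^2(\rr\times(0,T))$ and
$W:\rr\times(0,T)\to\mathbb C$ satisfy
\begin{equation}\label{small}
\int_0^T\big(\|a(t)\|_{2,\infty}+\|W(t)\|_\infty\big)\,dt\le\epsilon_0,
\end{equation}
and let $(f,g)\in P_-L^2\times P_+L^2$.
\begin{enumerate}
\item[(i)] The problem \eqref{eq}--\eqref{bc} has a solution with
$\varphi u\in C_w$ and
\[
\sup_{[0,T]}\|\varphi u(t)\|_2\le4(\|f\|_2+\|g\|_2).
\]
\item[(ii)] If \eqref{U} holds, this is the only solution with
$\varphi u\in C_w$, and $u,e^{\beta x}u\in C([0,T]:L^2)$.
\item[(iii)] Condition \eqref{U} holds if $|a_t|\le k(t)a$ for some
$k\in L^1(0,T)$.
\item[(iv)] If $a\ge\lambda>0$, and $a,W$ are smooth and bounded together
with each of their derivatives, then \eqref{U} holds and
$u\in C^\infty(\rr\times(0,T))$.
\end{enumerate}
\end{theorem}

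Under \eqref{dmp}, condition \eqref{small} holds for all small $T$. Thus
we add a hypothesis only for the two conclusions that are false without
one. In (i)--(iii) the coefficient $a$ may vanish. Part (iv) contains the
whole second assertion of \cite{DMP}, with no condition on the size of
$\beta\lambda$. (A positive lower bound for $a$ is compatible with
\eqref{dmp} only locally in time.) No decay of $a_x$ or $a_{xx}$ is used.

The proof in \cite{DMP} also chooses $T$ by making integrals small. Its
statement lists only $\beta$ and the norms in \eqref{dmp} as parameters of
$T$, but this cannot be taken literally. Indeed, let $a=0$ and
$W=-2T^{-1}\chi_{[0,T]}(t)\arctan x$, whose norm is $\pi$ for every $T$.
Then $\varphi u=e^{itW}/(1-ix)$ gives a nonzero solution with $f=g=0$,
since $\varphi u(T)=1/(1+ix)$.

The argument in \cite{DMP}, the only one we know of, combines a
contraction for a coupled system, artificial viscosity, and a bootstrap by
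half derivatives. It rests on two commutator estimates obtained from
Littlewood--Paley theory; for these see also \cite{Ca,BC,Li}. We need none
of this. A single energy inequality, proved by integration by parts and
Plancherel's theorem, gives (i) and (ii) by duality. Smoothness is read off
from the symbol of the free equation after a change of variables.

The individual devices are known. The forward and backward energy estimate
is that of \cite{KPV,DMP}, truncated weights appear in \cite{Ka,KPV}, and
the duality between weak and strong solutions goes back to Friedrichs
\cite{Fr}. Lemma \ref{L} is an easy $L^2$ substitute for the commutator
estimates. Its proof uses the extension method of Calder\'on \cite{Ca} and
Lenzmann--Schikorra \cite{LS}, and its second inequality is an integrated
form of one in \cite{CC}. In the counterexamples, classical trajectories
reach infinity in finite time. This mechanism is familiar from the theory
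of essential self-adjointness; see \cite{CL} for degenerate operators in
one dimension. Testing a solution against wave packets is also a standard
method; see \cite{JO}.

\section{Proof of Theorem 1.1}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner
product of $L^2(\rr)$, and
\[
h_\pm=P_\pm h,\quad D_x=(-\p_x^2)^{1/2},\quad L^pX=L^p((0,T):X),\quad
\D=C^1([0,T]:H^2).
\]
Equations hold in the sense of distributions, with $au_x=(au)_x-a_xu$. If
$\psi(x)>0$ is a weight and $\phi=\psi'/\psi$, then
\begin{equation}\label{conj}
\psi(S-iW)u=\A_\phi(\psi u),\quad\text{where}\quad
\A_\phi=\p_t-i(L_\phi+W),\quad L_\phi=(\p_x-\phi)a(\p_x-\phi).
\end{equation}
We shall use the weights $\psi_\eta=\varphi/(1+\eta\varphi)$, $\eta\ge0$.
Put $\phi_0=\varphi'/\varphi$ and $\kappa=(1+\eta\varphi)^{-1}\in(0,1]$.
Then $\psi_\eta'/\psi_\eta=\phi_0\kappa$ and
$\kappa'=-\phi_0\kappa(1-\kappa)$. Hence
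$\|\psi_\eta'/\psi_\eta\|_{2,\infty}\le N/2$ for some $N$ depending only on
$\varphi$. Call $\phi$ \emph{admissible} if $\phi\ge0$ and
$\|\phi\|_{2,\infty}\le N$.

\medskip
\emph{The energy inequality.} We claim that for admissible $\phi$ and
$h\in\D$,
\begin{equation}\label{energy}
\sup_{[0,T]}\|h(t)\|\le
4\big(\|h_-(0)+h_+(T)\|+\|\A_\phi h\|_{L^1L^2}\big).
\end{equation}
At a fixed time,
\[
\langle iL_\phi h,h_\pm\rangle
=-i\langle a(\p_x-\phi)(h_\pm+h_\mp),(\p_x+\phi)h_\pm\rangle .
\]
The terms containing $h_\mp$ are bounded by $C_N\|a\|_{2,\infty}\|h\|^2$,
by \eqref{off} of Lemma \ref{L} with $b=a$, $a\phi$ and $a\phi^2$. Since
$\p_xh_\pm=\pm iD_xh_\pm$, the real part of the other terms is
\[
2\im\langle a\phi\,\p_xh_\pm,h_\pm\rangle
=\pm2\re\langle a\phi\,D_xh_\pm,h_\pm\rangle .
\]
Here \eqref{diag} applies, because $a\phi\ge0$. Therefore
\[
\mp\re\langle i(L_\phi+W)h,h_\pm\rangle\le K(t)\|h\|^2,\qquad
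K(t)=C_N\big(\|a(t)\|_{2,\infty}+\|W(t)\|_\infty\big).
\]
Take $\epsilon_0=1/(4C_N)$, so that $\int_0^TK\le1/4$. With
$M=\sup_t\|h(t)\|$ we have
\[
\mp\frac{d}{dt}\|h_\pm\|^2\le2KM^2+2M\|\A_\phi h\|.
\]
Integrate the inequality for $h_-$ over $[0,t]$ and the one for $h_+$ over
$[t,T]$. Adding them and taking the supremum in $t$ gives
\[
M^2\le\|h_-(0)+h_+(T)\|^2+\tfrac12M^2+2M\|\A_\phi h\|_{L^1L^2},
\]
which implies \eqref{energy}.

\medskip
\emph{Proof of} (i). Let $\A_\phi'=\p_t-i(L_{-\phi}+\overline W)$, so that
$-\A_\phi'$ is the formal adjoint of $\A_\phi$. If $v\in L^\infty L^2$ and
$\A_\phi v=0$, then $\p_tv\in L^1H^{-2}$. Hence $v$ has a representative in
$C_w$, and
\begin{equation}\label{green}
\int_0^T\langle v,\A_\phi'z\rangle\,dt
=\langle v(T),z(T)\rangle-\langle v(0),z(0)\rangle,\qquad z\in\D.
\end{equation}
The reflection $x\mapsto-x$ exchanges $P_+$ and $P_-$. It turns
$\A_{\phi_0}'$ into the operator $\A$ with coefficients $a(-x,t)$,
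$\phi_0(-x)$ and $\overline W(-x,t)$. So \eqref{energy} gives
\[
|\langle g,z(T)\rangle-\langle f,z(0)\rangle|\le
4(\|f\|+\|g\|)\big(\|z_+(0)+z_-(T)\|+\|\A_{\phi_0}'z\|_{L^1L^2}\big).
\]
By the Hahn--Banach theorem in $L^2\times L^1L^2$, there are $e\in L^2$ and
$v\in L^\infty L^2$, of norm at most $4(\|f\|+\|g\|)$, such that
\[
\langle g,z(T)\rangle-\langle f,z(0)\rangle
=\langle e,z_+(0)+z_-(T)\rangle
+\int_0^T\langle v,\A_{\phi_0}'z\rangle\,dt,\qquad z\in\D.
\]
Taking $z\in C_0^\infty(\rr\times(0,T))$ shows that $\A_{\phi_0}v=0$.
Comparison with \eqref{green} then gives $v(0)=f+e_+$ and $v(T)=g-e_-$.
Thus $u=v/\varphi$ is the required solution.

\medskip
\emph{Proof of} (ii). The pairs $(z(0),Sz)$, $z\in\D$, are dense in
$L^2\times L^1L^2$. Indeed, if $(e,w)\in L^2\times L^\infty L^2$
annihilates them, then $Sw=0$. Formula \eqref{green} with $\phi=W=0$ gives
$w(T)=0$ and $w(0)=e$, so $w=0$ and $e=0$ by \eqref{U}.

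Let $u$ be any solution of \eqref{eq} with $\varphi u\in C_w$. Choose
$z_n\in\D$ with $z_n(0)\to u(0)$ in $L^2$ and $Sz_n\to iWu$ in $L^1L^2$.
Since $\p_xa\p_x$ is symmetric,
\[
\sup_t\|z(t)\|\le\|z(0)\|+\|Sz\|_{L^1L^2},\qquad z\in\D.
\]
Hence $z_n$ converges in $C([0,T]:L^2)$, and by \eqref{U} its limit is $u$.
In particular $u\in C([0,T]:L^2)$, and $(S-iW)z_n\to0$ in $L^1L^2$. If
$\psi$ is a bounded weight with $\psi'/\psi$ admissible, we may apply
\eqref{conj} and \eqref{energy} to $\psi z_n$ and pass to the limit:
\begin{equation}\label{weighted}
\sup_{[0,T]}\|\psi u(t)\|\le4\|P_-(\psi u(0))+P_+(\psi u(T))\|.
\end{equation}
Taking $\psi=\psi_\eta$ and letting $\eta\downarrow0$, we obtain
\eqref{weighted} for $\psi=\varphi$. This proves uniqueness.

For $0<\eta'<\eta$ we may also take
\[
\psi=\psi_{\eta'}-\psi_\eta=(\eta-\eta')\psi_\eta\psi_{\eta'},
\]
whose logarithmic derivative is admissible by the choice of $N$. As
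$\eta\to0$, the right side of \eqref{weighted} tends to $0$ by dominated
convergence. Thus $\psi_\eta u$ converges in $C([0,T]:L^2)$, and its limit
is $\varphi u$. Since $\varphi$ is comparable to $1+e^{\beta x}$, (ii)
follows.

\medskip
\emph{Proof of} (iii). We use the classical device of estimating a
primitive of $u$. By Gronwall's lemma $a$ is bounded. Since $a\ge0$,
Taylor's formula gives Glaeser's inequality
$a_x^2\le2a\|a_{xx}(t)\|_\infty$. In particular $\|a_x(t)\|_\infty^2$ is
integrable.

Let $u\in C_w$, $Su=0$ and $u(0)=0$. (The case $u(T)=0$ follows by
considering $\overline u(x,T-t)$.) The function
$p=i\int_0^tau_x\,dt'$ is absolutely continuous in $H^{-1}$, and $p_x=u$.
Hence $p\in L^\infty H^1$ and $p_t=iap_{xx}$. For $0<\delta<1$ put
\[
\rho=(a+\delta)^{-1},\qquad E(t)=\int\rho|p|^2\,dx .
\]
Then $E(0)=0$ and $E'=\int\rho_t|p|^2dx+2\re\langle p_t,\rho p\rangle$. To
justify this, mollify $p$ in $x$ and use dominated convergence in the
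integrated identity, with majorant $C_\delta(1+k+\|a_x\|_\infty^2)$. Now
$|\rho_t|\le k\rho$ and $(a\rho)_x=\delta a_x\rho^2$, so an integration by
parts gives
\[
E'\le kE+2|\langle u,\delta a_x\rho^2p\rangle|
\le(k+1)E+2\|a_{xx}\|_\infty\int\frac{\delta^2a}{(a+\delta)^3}|u|^2\,dx .
\]
The fraction is at most $1$ and tends to $0$ pointwise as $\delta\to0$, so
the last term tends to $0$ in $L^1(0,T)$. By Gronwall's lemma,
$\int(a+1)^{-1}|p|^2dx\le E\to0$. Thus $p=0$ and $u=0$.

\medskip
\emph{Proof of} (iv). Condition \eqref{U} follows from (iii). We make the
Liouville substitution
\[
u(x,t)=m(x,t)\,q(y(x,t),t),\qquad y=\int_0^xa^{-1/2}dx',\qquad
m=a^{-1/4}\exp\Big(-\frac i2\int_0^xy_ty_x\,dx'\Big).
\]
These choices give $ay_x^2=1$ and $my_t=i(2am_xy_x+m(ay_x)_x)$, so
\eqref{eq} becomes
\begin{equation}\label{flat}
\p_tq=i\p_y^2q+Vq,\qquad V=iW-(Sm)/m.
\end{equation}
The function $V$ is smooth, and each of its derivatives grows at most
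polynomially in $y$, uniformly in $t$. Both $y_x$ and $|m|$ lie between
positive constants. We show by induction on $j$ that
\begin{equation}\label{ind}
\chi(t)e^{\gamma y}q\in L^2H^j\quad\text{for all }
\chi\in C_0^\infty(0,T)\text{ and }0<\gamma<\beta\sqrt\lambda .
\end{equation}
For $j=0$ this holds because $e^{\gamma y}\le1+e^{\beta x}$. If it holds
for $j$, then it also holds with $Vq$ in place of $q$. Indeed,
\[
e^{\gamma y}V=\frac{V}{2\cosh\epsilon y}
\big(e^{(\gamma+\epsilon)y}+e^{(\gamma-\epsilon)y}\big),
\]
and for $\epsilon>0$ the fraction and all its derivatives are bounded.
Hence $w=\chi e^{\gamma y}q$, extended by zero in $t$, satisfies
\[
\p_tw-i(\p_y-\gamma)^2w=F:=e^{\gamma y}(\chi'+\chi V)q\in L^2H^j .
\]
The symbol of the operator on the left is
$i(\tau+\xi^2-\gamma^2)-2\gamma\xi$. Taking the Fourier transform in
$(y,t)$, we find $2\gamma|\xi||\hat w|\le|\hat F|$. So $w\in L^2H^{j+1}$,
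which proves \eqref{ind}. By \eqref{flat}, all derivatives of $q$ in $y$
and $t$ are now locally square integrable. Hence $q$ and $u$ are smooth.
\qed

\section{Appendix}

\begin{lemma}\label{L}
Let $b\in W^{2,\infty}(\rr)$ be real and $h\in H^2(\rr)$. With an absolute
constant $C$,
\begin{align}
|\langle b\,\p_x^jh_+,\p_x^kh_-\rangle|&\le C\|b\|_{2,\infty}\|h\|^2
&&\text{for }j,k\in\{0,1\},\label{off}\\
\re\langle b\,D_xh,h\rangle&\ge-C\|b\|_{2,\infty}\|h\|^2
&&\text{if }b\ge0.\label{diag}
\end{align}
\end{lemma}

\begin{proof}
Let $h^s=e^{-sD_x}h$. By Plancherel's theorem,
\begin{equation}\label{pl}
\|h^1\|_{H^2}\le C\|h\|,\qquad
\int_0^1s\|\p_x^jh^s\|^2\,ds\le\|h\|^2\quad(j=0,1).
\end{equation}
Both $\p_x^jh_+^s$ and $\overline{\p_x^kh_-^s}$ solve the Cauchy--Riemann
equation $\p_sG=i\p_xG$, and so does their product. Thus
$I(s)=\langle b\,\p_x^jh_+^s,\p_x^kh_-^s\rangle$ satisfies
$I''(s)=-\langle b''\p_x^jh_+^s,\p_x^kh_-^s\rangle$. Now \eqref{off}
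follows from
\[
I(0)=I(1)-I'(1)+\int_0^1sI''(s)\,ds,
\]
the Cauchy--Schwarz inequality, and \eqref{pl}.

Next let $J(s)=\re\langle b\,D_xh^s,h^s\rangle$. If $b\ge0$, integration by
parts gives
\[
-J'(s)=\int b\big(|D_xh^s|^2+|\p_xh^s|^2\big)dx
-\frac12\int b''|h^s|^2dx\ge-\frac12\|b''\|_\infty\|h\|^2 .
\]
Since $|J(1)|\le C\|b\|_\infty\|h\|^2$, integrating over $[0,1]$ proves
\eqref{diag}.
\end{proof}

The next result is not used in the proof of Theorem \ref{T}. It shows that
neither conclusion of part (ii) follows from \eqref{dmp} alone.

\begin{proposition}\label{P}
{\rm(a)} There are $a,W$ satisfying \eqref{dmp} such that, for every $T>0$,
equation \eqref{eq} has a nonzero compactly supported solution
$u\in C([0,T]:L^2)$ with $u(0)=u(T)=0$.

{\rm(b)} There are $f\in P_-L^2$ and a smooth $a\ge e^{-t}$ satisfying
\eqref{dmp} such that, for every $T>0$, the equation $Su=0$ has no solution
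with $\varphi u\in C([0,T]:L^2)$ and $P_-(\varphi u(0))=f$.
\end{proposition}

\begin{proof}
Both parts use the WKB identity: if $c=a\theta_x$ and
$\theta_t+c\theta_x=0$, then
\begin{equation}\label{wkb}
S(he^{i\theta})=e^{i\theta}\big(h_t+2ch_x+c_xh-i(ah_x)_x\big).
\end{equation}

(a) For $n\ge4$ let
\[
w=t\Big(\frac1n-t\Big),\qquad r=\frac{x+n-t}{w},\qquad
\Omega_n=\{0<t<1/n,\ |r|<1\}.
\]
These regions have disjoint closures. On $\Omega_n$ define
\[
\theta=\frac{r}{w^2(1-r^2)^2},\quad G(r)=\frac{r(3+r^2)}{1+3r^2},\quad
c=1+w'G(r),\quad a=\frac{c\,w^3(1-r^2)^3}{1+3r^2}.
\]
Since $|G|\le1$ and $|w'|\le1/4$, we have $a>0$. From $r_x=1/w$ and
$r_t=-(1+rw')/w$ one finds $c=a\theta_x$ and $\theta_t+c\theta_x=0$. Put
$h=e^{\ell(r,w')}$, where
\[
\ell(r,\mu)=-\int_0^r\frac{\mu G'(\sigma)}{1+\mu(2G(\sigma)-\sigma)}\,d\sigma .
\]
The function $\ell$ is smooth on $[-1,1]\times[-1/4,1/4]$, and
\[
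\frac{h_t+2ch_x+c_xh}{h}
=w''\ell_\mu+\frac{(1+w'(2G-r))\ell_r+w'G'}{w}=-2\ell_\mu .
\]
By \eqref{wkb}, $u_n=he^{i\theta}$ solves \eqref{eq} in $\Omega_n$ with
$W=2i\ell_\mu-(ah_x)_x/h$. This potential is bounded uniformly in $n$.

Set $a=W=0$ outside $\bigcup_n\Omega_n$, and $u_n=0$ outside $\Omega_n$.
The derivatives of $a$ of order $j\le2$ in $(x,t)$ are
$O\big((w(1-r^2))^{3-j}\big)$, so $a\in C^2$. On $\Omega_n$ we have
$w\le n^{-2}$ and $|x|\le n$, so \eqref{dmp} holds. Each $u_n$ is bounded,
and is continuous in $t$ with values in $L^2$ by dominated convergence.

It remains to check the equation across $\p\Omega_n$. The function $au_n$ is
Lipschitz in $x$, so $a\p_xu_n=(ic+ah_x/h)u_n$ holds as distributions on
$\rr^2$. The equation to be checked is therefore
\[
\p_tu_n+\p_x\big((c-iah_x/h)u_n\big)=iWu_n .
\]
A curve $r=\mathrm{const}$ moves with velocity $1+rw'$. The flux through it
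is $(w'(G-r)-iah_x/h)u_n=O(1-r^2)$, since $G(\pm1)=\pm1$. Apply the
divergence theorem on $\{\epsilon<t<1/n-\epsilon,\ |r|<1-\epsilon\}$. As
$\epsilon\to0$, the lateral flux and the widths of the two ends tend to
zero, so no boundary term remains. Any $u_n$ with $1/n<T$ now proves (a).

\smallskip
(b) Choose $H\in C_0^\infty(-2,-1)$ with $\|H\|=1$, and
$0\le A\in C_0^\infty(-3,-1/2)$ with $A(y)=1/(6y^4)$ on $[-2,-1]$. For
$s\ge1$ put
\[
Z(x,s)=s^{-1}H(x/s^2)\,e^{i(x/s)^6},\qquad
\alpha(x,s)=s^{-3}A(x/s^2).
\]
Then $\|Z\|=1$, $Z\to0$ weakly as $s\to\infty$, and
\begin{equation}\label{packet}
\|Z_s-i(\alpha Z_x)_x\|\le Cs^{-7},\qquad \|Z_{xx}\|\le Cs^8,\qquad
\|P_+Z\|\le Cs^{-3}.
\end{equation}
The first bound follows from \eqref{wkb} with $s$ as time and $c=x/s$,
since the amplitude satisfies $h_s+2ch_x+c_xh=0$. The second is a direct
computation. For the third, one integration by parts bounds the Fourier
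transform of $H(y)e^{is^6y^6}$ by $C/(s^6+\xi)$ for $\xi\ge0$.

Take a smooth, nondecreasing, unbounded $\sigma:[0,1)\to[1,\infty)$ with
$\sigma=1$ on $[0,1/2]$ and $\int_0^1\sigma^8<\infty$. For $n\ge1$ and
$0\le t<t_n:=4^{-9n}$, let
\[
s_n(t)=4^n\sigma(t/t_n),\qquad a_n=s_n'(t)\,\alpha(x,s_n(t)),\qquad
z_n=Z(x,s_n(t)).
\]
Set $a_n=0$ for $t\ge t_n$, and $a=e^{-t}+\sum_na_n$. The support of
$a_n(t)$ recedes to $-\infty$ as $t\uparrow t_n$ or $n\to\infty$, so $a$ is
smooth. The norms of $a_n$ in \eqref{dmp} are at most
$C\int_{4^n}^\infty s^{-3}ds$, so $a$ satisfies \eqref{dmp}.

For $m<n$, $a_m$ vanishes when $t<t_n$. For $m>n$, it is supported in
$\{t<t_n/2,\ x<-8\cdot16^n\}$. Hence $a=e^{-t}+a_n$ near the support of
$z_n$, and \eqref{packet} gives
\[
\int_0^{t_n}\|Sz_n\|\,dt\le C\int_{4^n}^\infty s^{-7}ds+C\,4^{8n}t_n
\le C\,4^{-n}.
\]

The functions $e_n=z_n(0)$ have disjoint supports in $\{x<0\}$, where
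$\varphi=1$. Let $F=\sum_n2^{-n}e_n$ and $f=P_-F$, and suppose that $u$ is
a solution as in (b). Then $\varphi u(0)-F\in P_+L^2$, so by
\eqref{packet},
\[
\langle u(0),e_n\rangle=2^{-n}+O(4^{-3n}).
\]
On the other hand, if $t_n<T$, then
$\frac{d}{dt}\langle u,z_n\rangle=\langle u,Sz_n\rangle$ on $(0,t_n)$. The
strong continuity of $u$ gives $\langle u(t),z_n(t)\rangle\to0$ as
$t\uparrow t_n$. Hence $\langle u(0),e_n\rangle=O(4^{-n})$, a contradiction
for large $n$.
\end{proof}

\end{document}
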